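\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\ga{{\mathbf G}_a}
\def\bC{{\mathrm C}}
\def\bG{{\mathrm G}}
\def\bJ{{\mathrm J}}
\def\bK{{\mathrm K}}
\def\bM{{\mathrm M}}
\def\bN{{\mathrm N}}
\def\bZ{{\mathrm Z}}
\def\mg{{\mathfrak g}}
\def\mm{{\mathfrak m}}
\def\mo{{\mathfrak o}}
\def\cA{{\mathcal A}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\zZ{{\mathcal Z}}
\def\sT{{\mathsf T}}
\def\bs{{\mathbf s}}
\def\bn{{\mathbf n}}
\def\eps{\epsilon}
\def\fin{{\rm fin}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
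\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Continuation of height zeta functions]{The domain of continuation of\\
height zeta functions of unipotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We continue the height zeta function of a bi-equivariant compactification of a unipotent group to distance $1/2$ beyond the anticanonical class, in every boundary coordinate, and show that $1/2$ is optimal. For one-sided compactifications, and for compactifications of homogeneous spaces, we continue it to a distance that does not depend on the compactification. Both results give Manin's conjecture with a power saving for every big line bundle.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F$ be a number field, $\bG$ a unipotent group over $F$, and $U=\bG/\bJ$ a homogeneous space of positive dimension. An {\em equivariant compactification} of $U$ is a smooth projective $\bG$-variety $X$ containing $U$ as a dense open orbit. It is {\em bi-equivariant} if $U=\bG$ and the right translations also extend to $X$. A line bundle $L$ with a smooth adelic metrization $\cL$ defines a height $H_\cL$. The conjectures of Manin, Batyrev and Peyre \cite{FMT,BM,peyre} predict the growth of
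$$
N(\cL,B):=\#\{x\in U(F)\mid H_\cL(x)\le B\}.
$$

We assume that the boundary $X\setminus U=\cup_{\alpha\in\cA}D_\alpha$ is a normal crossings divisor. This can be arranged by equivariant blow-ups, which do not change the counting problem. The $D_\alpha$ are irreducible over $F$, and $F_\alpha$ denotes the algebraic closure of $F$ in $F(D_\alpha)$. The classes $D_\alpha$ form a basis of $\Pic(X)$, and we write $-K_X=\sum\kappa_\alpha D_\alpha$. Smooth adelic metrics on the $\cO(D_\alpha)$ define the height zeta function
$$
\zZ(\bs):=\sum_{x\in U(F)}H(\bs;x)^{-1},\qquad H(\bs;x):=\prod_\alpha H_{D_\alpha}(x)^{s_\alpha}.
$$
Put $m:=[F:\Q]\dim\bG$ and $z_\alpha:=s_\alpha-\kappa_\alpha$. For $\delta\ge0$ and $A\subseteq\cA$ put
$$
\sT_\delta:=\{\bs\mid \Re(z_\alpha)>-\delta\text{ for all }\alpha\},\qquad
\zeta_A(\bs):=\prod_{\alpha\in A}\zeta_{F_\alpha}(1+z_\alpha).
$$
The series converges on $\sT_0$. We say that $X$ {\em admits width} $\delta$ if, for every choice of the metrics,
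\begin{equation}
\label{eqn:width}
\zZ(\bs)=\sum_{A\subseteq\cA}\zeta_A(\bs)\,\phi_A(\bs),
\end{equation}
where each $\phi_A$ is holomorphic on $\sT_\delta$ and is $O((1+\|\bs\|)^{m+3})$ when $\Re(\bs)$ stays in a compact subset of $\sT_\delta$. Our main results are the following.

\begin{Theo}
\label{thm:bi}
Every bi-equivariant compactification of a unipotent group, with normal crossings boundary, admits width $1/2$. The statement is false for every larger number.
\end{Theo}

\begin{Theo}
\label{thm:one}
There is a number $\delta(m)\in(0,1/2]$, depending only on $m=[F:\Q]\dim\bG$, such that every equivariant compactification of every homogeneous space $\bG/\bJ$, with normal crossings boundary, admits width $\delta(m)$.
\end{Theo}

Let $L=\sum l_\alpha D_\alpha$ be big, that is, $l_\alpha>0$ for all $\alpha$. Put
$$
a:=\max_\alpha\frac{\kappa_\alpha}{l_\alpha},\qquad
a_\delta:=\max_\alpha\frac{\kappa_\alpha-\delta}{l_\alpha},\qquad
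|L|:=\sum_\alpha[F_\alpha:F]\,l_\alpha,
$$
and let $b$ be the number of $\alpha$ with $\kappa_\alpha=al_\alpha$.

\begin{Coro}
\label{coro:count}
Let $\delta=1/2$ if $X$ is bi-equivariant, and $\delta=\delta(m)$ in general. There are polynomials $\Pi_\rho$, indexed by the numbers $\rho=\kappa_\alpha/l_\alpha$ exceeding $a_\delta$, such that
$$
N(\cL,B)=\sum_\rho B^\rho\,\Pi_\rho(\log B)+O(B^{a-\theta}),\qquad \theta=\frac{\delta}{(2m+5)|L|}.
$$
The polynomial $\Pi_a$ has degree $b-1$. If the points are counted with a weight $f(H_\cL(x)/B)$, where $f\in C_c^\infty(\R_{>0})$, there is an expansion of the same shape with error $O(B^{a_\delta+\eps})$.

For $L=-K_X$ only $\rho=1$ occurs, and the leading coefficient of $\Pi_1$ is Peyre's constant $\tau(-\cK_X)/((b-1)!\prod_\alpha\kappa_\alpha)$, where $\tau$ is the Tamagawa number.
\end{Coro}

For vector groups, Chambert-Loir and Tschinkel \cite{CLT} obtained a power saving for every big line bundle, and their estimates of Fourier transforms hold on $\sT_{1/2}$. Shalika and Tschinkel treated bi-equivariant compactifications of the Heisenberg group \cite{ST-heis} and then of every unipotent group \cite{ST}. The main theorem of \cite{ST} is the leading term of $N(-\cK_X,B)$, for geometrically irreducible $D_\alpha$. There the contribution of the characters is continued to $\sT_{1/2}$, while the infinite-dimensional representations are handled on the anticanonical line only, in an unspecified strip. The one-sided case was recorded as open in \cite{TT}. Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} have recently settled it, even for solvable groups, and they also treat big line bundles in the unipotent case. Their asymptotic formula \cite[Theorem 1]{TTT} has no error term.

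We have not computed $\delta(m)$, and we do not know whether it can be replaced by $1/2$.

\

The proofs are arranged as follows. Section~\ref{sect:nil} puts the equidistribution theorem of Green and Tao \cite{GT} in adelic form. Its exponents depend on the degree of the polynomial orbit, and the degrees that we meet are unbounded as $X$ varies. Section~\ref{sect:equi} removes this dependence for the orbits in question. An orbit of large degree is cut into pieces of bounded degree, which shows that it is almost invariant under a real one-parameter subgroup. This invariance permits an induction on the dimension. The factorization of orbits is modeled on \cite{GT}, Taylor expansion on short pieces is used for Hardy sequences in \cite{frantz}, and the last step is a quantitative form of the classical argument for nilflows \cite{AGH,parry}.

Section~\ref{sect:reprs} computes Hecke eigenvalues, as in \cite{ST}, by integration over a polarizing subgroup. We construct this subgroup by successive Fourier expansions, in the manner of Kirillov and Vergne (see \cite{CG}). This bounds the exceptional primes by a power of the Laplace eigenvalue.

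In Section~\ref{sect:geom} we attach to each $D_\alpha$ a family of polynomial curves in $\bG$, its {\em polar part}. It describes the $v$-adic points with a simple contact with $D_\alpha$. As in \cite{CLT,TTT}, these points are responsible for the poles (Section~\ref{sect:height}). In Section~\ref{sect:prop} we evaluate the Hecke eigenvalues on the polar parts to prove Theorem~\ref{thm:bi}. For Theorem~\ref{thm:one} there are no Hecke operators, and we apply Section~\ref{sect:equi} on average over the primes of contact. The Appendix shows that $1/2$ is optimal.

\section{Unipotent groups and nilmanifolds}
\label{sect:nil}

\subsection{Notation}

For a unipotent group $\bM$ over $F$, with Lie algebra $\mm$, we equip $[\bM]:=\bM(\A)/\bM(F)$ with its invariant probability measure. We write $\psi$ for the standard character of $\A/F$. A {\em character of $\bM$} means an algebraic homomorphism $\bM\to\ga$; via $\log$ it is a linear form on $\mm$ vanishing on $[\mm,\mm]$. The degree of a polynomial map to $\bM$ is the degree of its logarithm. The {\em size} of a rational vector or matrix is the largest absolute value of the numerators and denominators of its entries. Over $F$ we define size using a fixed $\Q$-basis of $F$.

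In this section and the next the ground field is $\Q$, all groups have dimension at most $2m$, and $Q\ge2$. Implied constants depend only on $m$, unless a subscript indicates otherwise.

We call $\bM$ {\em $Q$-bounded} if $\mm$ is equipped with a basis whose structure constants have size at most $Q$. Norms and sizes refer to this basis. A {\em $Q$-test function} is a function $\varphi$ on $[\bM]$ such that $|\varphi|\le1$ and
\begin{itemize}
\item $|\varphi(\exp(\xi)y)-\varphi(y)|\le Q|\xi|$ for $\xi\in\mm(\R)$;
\item $\varphi(\exp(\xi)y)=\varphi(y)$ for $\xi\in l\widehat\Z^{\dim\bM}$, for some positive integer $l\le Q$, the {\em level}.
\end{itemize}
Suppose that a subalgebra is spanned by vectors, or cut out by linear forms, of size $Q^{O(1)}$. By Cramer's rule the corresponding subgroup is $Q^{O(1)}$-bounded, and so is the quotient if the subgroup is normal. The inclusion, the projection and linear splittings of them have size $Q^{O(1)}$. Thus $Q$-test functions restrict, and if invariant descend, to $Q^{O(1)}$-test functions. This applies to the center and to the lower central series.

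Given a $Q$-test function $\varphi$ of level $l$, choose a strong Malcev basis $(X_i)$ of size $Q^{O(1)}$ through the lower central series. Multiply it by an integer $Q^{O(1)}$, so that $X_i\in l\Z^{\dim\bM}$ and the group operations have integer coefficients in the coordinates $\prod\exp(t_iX_i)$. The points with coordinates in $\widehat\Z$, resp. $\Z$, form groups $\bK_\varphi$, resp. $\Gamma_\varphi$. By strong approximation, $\varphi$ is a function on
$$
\bK_\varphi\backslash[\bM]=\bM(\R)/\Gamma_\varphi .
$$
In the terminology of \cite{GT}, the basis $(X_i)$ is $Q^{O(1)}$-rational and $\|\varphi\|_{\rm Lip}\le Q^{O(1)}$.

\begin{lemm}
\label{lemm:fejer}
Let $f$ be a $Q$-test function for $\ga^k$. There are numbers $c_\beta\in[0,1]$, $\beta\in\Q^k$, depending only on $Q$ and the level and vanishing unless $\beta$ has size $Q^{O(1)}$, such that
$$
\Big|f(x)-\sum_\beta c_\beta\hat f(\beta)\psi(\beta\cdot x)\Big|\le\frac1{2Q}.
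$$
\end{lemm}

\begin{proof}
Regard $f$ as a Lipschitz function on $\R^k/l\Z^k$ and convolve it with a Fej\'er kernel of order $Q^{O(1)}$.
\end{proof}

\subsection{Polynomial orbits}

\begin{thm}[{\cite[Theorem 1.16]{GT}}]
\label{thm:GT}
Let $Q>2$. Let $\bM(\R)/\Gamma$ be a nilmanifold with a filtration of degree $d$ and an adapted $Q$-rational Malcev basis. Let $g$ be a polynomial sequence for this filtration, and $R\ge1$ an integer. Suppose that
$$
\Big|\frac1R\sum_{\lambda=1}^R\varphi(g(\lambda)\Gamma)-\int\varphi\Big|>Q^{-1}\|\varphi\|_{\rm Lip}
$$
for some $\varphi$. Then there is a nonzero homomorphism $\eta:\bM(\R)\to\R$, with $\eta(\Gamma)\subset\Z$ and coefficients at most $Q^{O_d(1)}$, such that $\eta(g(\lambda))-\eta(g(\lambda-1))$ is within $Q^{O_d(1)}/R$ of an integer for $1\le\lambda\le R$.
\end{thm}

\begin{lemm}
\label{lemm:adelic}
Let $\bM$ be $Q$-bounded, $\varphi$ a $Q$-test function, $\bN\subseteq\bM$ any subgroup and $x\in\bM(\A)$. For $p$ in a finite set let $g_p:\Z_p\to\bM(\Q_p)$ be a polynomial map of degree at most $d$, and put $g(\lambda)=(g_p(\lambda_p))_p$. Suppose that
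$$
\Big|\int_{\prod\Z_p}\int_{[\bN]}\varphi(xg(\lambda)u)\,du\,d\lambda-\int_{[\bM]}\varphi\Big|>\frac1Q .
$$
Then $\bM$ has a nonzero character $\eta$ of size $Q^{O_d(1)}$, trivial on $\bN$, such that the nonconstant coefficients of each $\eta\circ g_p$ lie in $\Z_p$.
\end{lemm}

\begin{proof}
On $\widehat\Z$, the map $\lambda\mapsto\log(x_\fin g(\lambda))$ is a polynomial of degree $O_d(1)$ with coefficients in $\mm(\A_\fin)$. Approximating these by rational vectors, we find a polynomial map $\gamma:\Z\to\bM(\Q)$ of degree $O_d(1)$ with $\gamma(\lambda)\in\bK_\varphi x_\fin g(\lambda)$ for all $\lambda$.

The functions $u\mapsto\varphi(xg(\lambda)u)$ depend periodically on $\lambda\in\Z$, and they all factor through one nilmanifold $\bN(\R)/\Gamma'$. Choose $\xi\in\Lie\bN(\R)$ whose coordinates in a rational basis are, together with $1$, linearly independent over $\Q$. By Leon Green's theorem \cite{AGH}, the sequence $\exp(\lambda\xi)\Gamma'$ is equidistributed along every arithmetic progression. Hence the double integral equals
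$$
\lim_{R\to\infty}\frac1R\sum_{\lambda=1}^R\varphi\big(x_\infty\exp(\lambda\xi)\gamma(\lambda)^{-1}\Gamma_\varphi\big).
$$
This sequence is polynomial for the filtration obtained by repeating each term of the lower central series $O_d(1)$ times.

Apply Theorem~\ref{thm:GT} for all large $R$. Some $\eta$ occurs for infinitely many $R$, and then
$$
\lambda\eta(\xi)-\eta(\gamma(\lambda))+\eta(\gamma(0))\in\Z\qquad\text{for all }\lambda\ge0 .
$$
Since $\eta$ is rational, $\eta(\xi)\in\Q$, so that $\eta$ is trivial on $\bN$. Since $\eta(\bK_\varphi)\subset\widehat\Z$, the polynomial $\eta\circ g_p-\eta(g_p(0))$ maps $\Z_p$ to $\Z_p$. The character $d!\,\eta$ has the required properties.
\end{proof}

\subsection{Closed orbits}

\begin{lemm}
\label{lemm:hull}
Let $\bM$ be $Q$-bounded, $\bN\subseteq\bM$ any subgroup and $C\ge1$. There are $Q\le Q'\le Q^{O_C(1)}$ and a subgroup $\bM'\supseteq\bN$, whose Lie algebra has a basis of size at most $Q'$, such that no nonzero character of $\bM'$ of size at most $Q'^C$ is trivial on $\bN$. If $C$ is large in terms of $m$, then every $Q$-test function satisfies
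$$
\Big|\int_{[\bN]}\varphi-\int_{[\bM']}\varphi\Big|\le\frac1Q .
$$
\end{lemm}

\begin{proof}
Start with $\bM'=\bM$ and $Q'=Q$. As long as such a character exists, replace $\bM'$ by its kernel and $Q'$ by $Q'^{O_C(1)}$. This stops after at most $\dim\bM$ steps. The last claim is Lemma~\ref{lemm:adelic} for $\bM'$ and the empty set of primes.
\end{proof}

\begin{lemm}
\label{lemm:decay}
Let $\bM$ be $Q$-bounded, with one-dimensional center $\bZ$. Let $\varphi$ be a $Q$-test function on which $[\bZ]$ acts through a nontrivial unitary character $\chi$. Let $\xi\in\mm(\R)$, $|\xi|=1$. There is a probability measure $\omega$ on $\R$, supported in $|t|\le Q^{O(1)}$, such that
$$
\varphi^\flat(y):=\int\varphi(\exp(t\xi)y)\,d\omega(t)\quad\text{satisfies}\quad\int_{[\bM]}|\varphi^\flat|^2\le\frac1Q .
$$
\end{lemm}

\begin{proof}
We may assume $\varphi\ne0$. Let $Z_0\in l\Z^{\dim\bM}$ be a vector of size $Q^{O(1)}$ spanning $\Lie\bZ$. Then $\chi(\exp(tZ_0))=e^{2\pi ijt}$ for real $t$, with a nonzero integer $j$.

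Suppose first that $\|\ad\xi\|\le Q^{-C}$, with $C=C(m)$ large. Then $\xi$ is within $Q^{O(1)-C}$ of $\R Z_0$. Hence there is $|t|\le Q^{O(1)}$ with $|t\xi-Z_0/(2j)|\le Q^{-2}$. It follows that $|\varphi(\exp(t\xi)y)+\varphi(y)|\le1/Q$, and we take for $\omega$ the mean of the Dirac masses at $0$ and $t$.

Now suppose that $\|\ad\xi\|>Q^{-C}$. For $g\in\bM(\R)$ write $g=x\gamma$, with $\gamma\in\Gamma_\varphi$ and $|\log x|\le Q^{O(1)}$. Then
$$
\int_{[\bM]}\varphi(gy)\overline{\varphi(y)}\,dy=\int_{[\bN]}\Phi,\qquad
\Phi(y_1,y_2):=\varphi(xy_1)\overline{\varphi(y_2)},
$$
where $\bN=\{(\gamma y\gamma^{-1},y)\}\subset\bM\times\bM$. By Lemma~\ref{lemm:hull}, this is within $1/(2Q)$ of $\int_{[\bM']}\Phi$, for a subgroup $\bM'\supseteq\bN$ with a basis of size $Q^{O(1)}$. If $\bM'=\bN$, then $\Ad\gamma$ has size $Q^{O(1)}$, and $\|\Ad g\|\le Q^{O(1)}$. Otherwise $\bM'\cap(\bM\times1)$ is a nontrivial normal subgroup of $\bM\times1$. It contains $\bZ\times1$, so that $\int_{[\bM']}\Phi=0$.

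Take $g=\exp(t\xi)$. Since $t\ad\xi=\log\Ad g$, the integral is at most $1/(2Q)$ in absolute value for $|t|\ge T$, where $T=Q^{O(1)}$. We take $\omega$ uniform on $[0,4QT]$.
\end{proof}

\section{Equidistribution in unbounded degree}
\label{sect:equi}

Put $m_1=m^m$ and $m_2=\binom{m+m_1}{m}$. For a polynomial $f$ with $p$-adic coefficients, $\|f\|$ denotes the largest norm of a coefficient.

Let $\bM$ be a $Q$-bounded group of dimension at most $m$, $\bN\subseteq\bM$ a subgroup and $n\ge2$ a squarefree integer. For each $p\mid n$ let $g_p:\Z_p\to\bM(\Q_p)$ be a polynomial map, of any degree, with $g_p(0)=e$. Let $\nu$ be the probability measure on $[\bM]$ obtained as the law of $g(\lambda)u$, with $\lambda$ uniform in $\prod_{p\mid n}\Z_p^\times$ and $u$ uniform in $[\bN]$. We consider three conditions.
\begin{itemize}
\item[(a)] Let $p\mid n$ and $\lambda_0\in\Z_p^\times$, and let $f$ be a polynomial of degree at most $m_1$ on $\mm(\Q_p)$. Then $f(\log g_p)$ has a Taylor coefficient at $\lambda_0$ of order less than $m_2$ and of norm $\|f(\log g_p)\|$.
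\item[(b)] For a rational linear form $\ell$ on $\mm$: the primes $p\mid n$ for which $f_p:=\ell(\log g_p)$ is nonzero and $\|f_p\|<p^{\deg f_p}$ have product at most $n^{1/(100m)}$.
\item[(c)] For a nonzero character $\eta$ of $\bM$, trivial on $\bN$: the primes $p\mid n$ with $\eta\circ g_p\ne0$ have product at least $n^{1/3}$.
\end{itemize}

\begin{prop}
\label{prop:equi}
There is $C_0=C_0(m)$ with the following property. Suppose that $\log n\le Q\le n^{1/C_0}$, that {\rm(a)} holds, and that {\rm(b)} and {\rm(c)} hold for all $\ell$ and $\eta$ of size at most $Q^{C_0}$. Then every $Q$-test function satisfies
$$
\Big|\nu(\varphi)-\int_{[\bM]}\varphi\Big|\le\frac1Q .
$$
\end{prop}

We first show that large orbits acquire a real invariance. Put
$$
\Sigma_p:=\max(1,\|\log g_p\|),\qquad \Sigma:=\prod_{p\mid n}\Sigma_p .
$$

\begin{lemm}
\label{lemm:large}
There is $d_1=d_1(m)$ with the following property. Suppose that $\bN$ is trivial, $Q\le n$, {\rm(a)} holds and $\Sigma\ge n^{d_1}$. Then there are a nontrivial subgroup $\bM'\subseteq\bM$ and a left $\bM'(\R)$-invariant probability measure $\nu'$ on $[\bM]$ such that $|\nu(\varphi)-\nu'(\varphi)|\le1/n$ for every $n$-test function $\varphi$.
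\end{lemm}

\begin{proof}
Choose $\eps_m>\dots>\eps_0>0$ in this order, with $\eps_m$ small in terms of $m$, and $\eps_i$ small in terms of $m$ and $\eps_{i+1}$. Put $d_1=1/\eps_0$ and $Q_i=\Sigma^{\eps_i}$, so that $Q_i\ge n$.

\smallskip
{\em Step 1: factorization.} We construct subgroups $\bM_i$ of codimension $i$, with bases of size $Q_i^{O(1)}$, and factorizations $g_p=a_pb_p$ such that
\begin{itemize}
\item $b_p$ takes values in $\bM_i$, and $b_p(0)=e$;
\item $\log b_p$ is a polynomial function of $\log g_p$ of degree at most $m^i$;
\item $\prod_p\max(1,\|\log a_p\|)\le Q_i^{O(1)}$.
\end{itemize}
Start with $\bM_0=\bM$ and $a_p=e$. Suppose that $\bM_i$ has a nonzero character $\eta$ of size at most $Q_{i+1}$ with
\begin{equation}
\label{eqn:stop}
\prod_p\max(1,\|\eta\circ b_p\|)\le Q_{i+1}.
\end{equation}
Choose $Y\in\Lie\bM_i$ of size $Q_{i+1}^{O(1)}$ with $\eta(Y)=1$. Put $\bM_{i+1}=\ker\eta$, and replace $a_p$ and $b_p$ by $a_p\exp(\eta(b_p)Y)$ and $\exp(-\eta(b_p)Y)b_p$. The three properties persist, by the Baker--Campbell--Hausdorff formula.

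We cannot reach the trivial group, since that would give $\Sigma\le Q_m^{O(1)}<\Sigma$. So the process stops at a nontrivial group $\bM'=\bM_i$, with $i<m$. Let $\nu'$ be the law of $a(\lambda)u$, with $u$ uniform in $[\bM']$. It is $\bM'(\R)$-invariant, because $a(\lambda)$ is a finite adele.

\smallskip
{\em Step 2: truncation.} Let $\varphi$ be an $n$-test function. For each $\lambda_0\in\prod\Z_p^\times$, the function $\varphi_0(u):=\varphi(a(\lambda_0)u)$ is a $Q_i^{O(1)}$-test function on $[\bM']$, with a level independent of $\lambda_0$. Choose a positive integer $D\le Q_i^{O(1)}$ divisible by both levels, and by the denominators of the group law, of the linear maps relating $\Lie\bM'$ and $\mm$, and of the $\log a_p$. Then $\|\log b_p\|\le(\Sigma_p/|D|_p)^{O(1)}$.

Put $\vartheta=\eps_{i+1}/(2m_2)$. Let $q_p$ be the least power of $p$ strictly greater than $|D|_p^{-C}\Sigma_p^{\vartheta}$, where $C=C(m)$ is large. Then
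\begin{equation}
\label{eqn:q}
\prod_pq_p^{m_2}\le(nD^C)^{m_2}Q_{i+1}^{1/2}\le Q_{i+1}.
\end{equation}
Restrict $\lambda_p$ to the disc $\lambda_{0,p}+q_p\mu_p$, $\mu_p\in\Z_p$. Let $\log\tilde b_p(\mu_p)$ be the Taylor polynomial of degree $d$ of $\log b_p(\lambda_p)$. The remainder has norm at most $q_p^{-d-1}\|\log b_p\|$.

Every term of $\log(\exp(Y_1)\exp(-Y_2))$ contains $Y_1-Y_2$. Hence, by the choice of $C$, the element $a(\lambda)a(\lambda_0)^{-1}$ fixes $\varphi$. Likewise $b(\lambda)\tilde b(\mu)^{-1}$ fixes $\varphi_0$, for a suitable $d=O(1/\vartheta)$, which we take at least $m_2$. On our product of discs we therefore have
$$
\varphi(g(\lambda))=\varphi_0(\tilde b(\mu)).
$$

\smallskip
{\em Step 3: equidistribution on a disc.} Suppose that the mean of $\varphi_0(\tilde b(\mu))$ differs from $\int_{[\bM']}\varphi_0$ by more than $1/n$. Lemma~\ref{lemm:adelic} gives a nonzero character $\eta$ of $\bM'$, of size $Q_i^{O_d(1)}\le Q_{i+1}$, such that the nonconstant coefficients of each $\eta\circ\tilde b_p$ are integral. So for $1\le j<m_2$ the Taylor coefficient of order $j$ of $\eta\circ b_p$ at $\lambda_{0,p}$ has norm at most $q_p^{j}$.

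Apply (a) to $\eta\circ b_p-\eta(b_p(\lambda_{0,p}))$. Since $\eta(b_p(0))=0$, we get $\|\eta\circ b_p\|\le q_p^{m_2}$. By \eqref{eqn:q}, the character $\eta$ satisfies \eqref{eqn:stop}, although the process had stopped. This is a contradiction. Averaging over the discs proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equi}]
We use induction on $\dim\bM$, increasing $C_0$ at each step; dimension zero is trivial. We may assume that $n$ and $Q$ are large.

\smallskip
{\em Case 1: $\bN$ is trivial and $\Sigma<n^{d_1}$.} Put $d=100d_1$. The primes with $\Sigma_p>p^d$ have product at most $n^{1/100}$. By (b) for the coordinate forms, the primes with $\deg g_p>d$ then have product at most $n^{1/50}$. Fix $\lambda_p$ at these primes.

At each remaining prime write the uniform measure on $\Z_p^\times$ as $(p\mu_{\Z_p}-\mu_{p\Z_p})/(p-1)$, where $\mu$ denotes Haar probability measure, and expand the product. The coefficients have sum $1$, and their absolute values have sum $O((\log\log n)^2)\le Q$. The terms in which the primes carrying $\mu_{p\Z_p}$ have product greater than $n^{1/10}$ have total mass $O(n^{-1/20})$.

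In any other term, fix $\lambda_p$ at those primes as well, and absorb all the fixed $g_p(\lambda_p)$ in the base point $x$ of Lemma~\ref{lemm:adelic}. If the resulting mean of $\varphi$ differed from $\int\varphi$ by more than $Q^{-3}$, we would get a nonzero character $\eta$ of size $Q^{O(1)}$ with $\|\eta\circ g_p\|\le1$ outside a set of primes of product at most $n^{1/10+1/50}$. But by (b) and (c), the primes with $\|\eta\circ g_p\|\ge p$ have product at least $n^{1/3-1/100}$. Hence the total error is at most $Q^{-2}+O(n^{-1/20})\le1/Q$.

\smallskip
{\em Case 2: $\bN$ is nontrivial or $\Sigma\ge n^{d_1}$.} There are a unit vector $\xi\in\mm(\R)$ and an $\exp(\R\xi)$-invariant probability measure $\nu'$ which agrees with $\nu$ up to $1/n$ on $n$-test functions. If $\bN$ is nontrivial take $\nu'=\nu$, and otherwise use Lemma~\ref{lemm:large}.

Apply Lemma~\ref{lemm:fejer} along the center $\bZ$, and replace $Q$ by a bounded power. This reduces us to functions $\varphi$ on which $[\bZ]$ acts through $\psi\circ\ell$, for a character $\ell$ of $\bZ$ of size at most $Q$. Conditions (a)--(c) pass to quotients of $\bM$. So the induction hypothesis for $\bM/\ker\ell$ proves the claim, unless $\dim\bZ=1$ and $\ell\neq0$.

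In that case $\int\varphi=0$. Let $\varphi^\flat$ be given by Lemma~\ref{lemm:decay}, with $Q^4$ in place of $Q$. It is a $Q^{O(1)}$-test function, $\nu'(\varphi^\flat)=\nu'(\varphi)$, and $|\varphi^\flat|^2$ descends to $\bM/\bZ$. By induction $\nu(|\varphi^\flat|^2)\le2Q^{-4}$. Therefore
$$
|\nu(\varphi)|\le|\nu(\varphi^\flat)|+2/n\le\sqrt2\,Q^{-2}+2/n\le1/Q .
$$
\end{proof}

\section{Representations}
\label{sect:reprs}

We return to $\bG$ over $F$. From now on, implied constants and the letter $C$ may depend on all the fixed data, unless stated otherwise.

Fix a basis of $\mg$ and a compact open subgroup $\bK=\prod\bK_v$ of $\bG(\A_\fin)$. For almost all $v$ we have $\bK_v=\bG(\mo_v):=\exp(\mg(\mo_v))$. Put $\bG_\infty=\bG(F\otimes\R)$. The space $\bK\backslash[\bG]$ is a compact quotient of $\bG_\infty$, of dimension $m$. Let $\Delta=-\sum\partial_j^2$, where $(\partial_j)$ is a basis of $\Lie\bG_\infty$ acting on the left. This is a nonnegative self-adjoint elliptic operator.

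An integrable bi-$\bK_v$-invariant function $f$ on $\bG(F_v)$ defines a Hecke operator
$$
\varphi\mapsto\int_{\bG(F_v)}f(g)\varphi(g\,\cdot)\,dg .
$$
These operators commute with $\Delta$ and generate an algebra closed under adjoints. Hence $\mathsf L^2(\bK\backslash[\bG])$ is an orthogonal sum of finite-dimensional irreducible Hecke modules $V$, on each of which $\Delta$ acts by a scalar $\mu_V$.

\begin{prop}
\label{prop:hecke}
For each $V$ there are
\begin{itemize}
\item subgroups $\bG=\bC_0\supseteq\dots\supseteq\bC_r=\bM$, where $r=\dim\bG$ and $\bC_{j+1}$ is the kernel of a character $c_j$ of $\bC_j$;
\item a character $\ell$ of $\bM$, and a positive integer $q\ll(1+\mu_V)^C$,
\end{itemize}
with the following properties. The $c_j$ and $\ell$ extend to linear forms on $\mg$ of size $O((1+\mu_V)^C)$, integral at all $v\nmid q$. For $v\nmid q$, the Hecke operator defined by $f$ acts on $V$ by the scalar $\int f\tilde\psi_v$, where
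$$
\tilde\psi_v(ku)=\psi_v(\ell(u))\quad(k\in\bK_v,\ u\in\bM(F_v)),
$$
and $\tilde\psi_v=0$ outside $\bK_v\bM(F_v)$.
\end{prop}

\begin{proof}
Call a quantity {\em moderate} if it is $O((1+\mu_V)^C)$, with constants independent of $V$. Choose $\varphi\in V$ with $\max|\varphi|=1$, the maximum being attained at a point $g_0$ of a fixed compact subset of $\bG_\infty$. By Sobolev's inequality, $\varphi$ has moderate first derivatives. Fix normal subgroups $\bG^{(j)}$ of dimension $j$, increasing with $j$, with $[\bG,\bG^{(j+1)}]\subseteq\bG^{(j)}$.

We construct $\bC_j$, and a $\bC_j$-invariant character $\ell_j$ of $\bM_j:=\bC_j\cap\bG^{(j)}$, both of moderate size, such that $|W_j(g_0)|^{-1}$ is moderate, where
$$
W_j(g):=\int_{[\bM_j]}\varphi(gu)\overline\psi(\ell_j(u))\,du .
$$
For $j=0$ there is nothing to do. If $\bC_j\cap\bG^{(j+1)}=\bM_j$, put $c_j=0$ and $\ell_{j+1}=\ell_j$. Otherwise this intersection has Lie algebra $\mm_j\oplus FY_j$, with $Y_j$ of moderate size, and we put
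$$
c_j(X):=\ell_j([X,Y_j]),\qquad X\in\Lie\bC_j .
$$
By the Jacobi identity and the invariance of $\ell_j$, this is a character of $\bC_j$ which vanishes on $\mm_j\oplus FY_j$. Let $\bC_{j+1}$ be its kernel, so that $\mm_{j+1}=\mm_j\oplus FY_j$.

For every $\beta\in F$, the extension $\ell_{j+1}$ of $\ell_j$ with $\ell_{j+1}(Y_j)=\beta$ is a character of $\bM_{j+1}$, and
\begin{equation}
\label{eqn:conj}
\ell_{j+1}(\Ad(g)Y_j)=\beta+c_j(g),\qquad g\in\bC_j .
\end{equation}
In particular, it is $\bC_{j+1}$-invariant. The corresponding numbers $W_{j+1}(g_0)$ are the Fourier coefficients of the function $t\mapsto W_j(g_0\exp(tY_j))$ on $\A/F$. This function has moderate level and Lipschitz constant. By Lemma~\ref{lemm:fejer} at $t=0$, there is $\beta=\beta_j$ of moderate size for which $|W_{j+1}(g_0)|^{-1}$ is moderate. This completes the step. At the end $\bM_r=\bC_r=\bM$, and we put $\ell=\ell_r$.

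Whenever $c_j\ne0$, choose $X_j\in\Lie\bC_j$ of moderate size with $c_j(X_j)=1$. Choose a moderate $q$ such that at all $v\nmid q$ the vectors and forms above are integral, $\psi_v$ has conductor $\mo_v$, and $\bK_v=\bG(\mo_v)$.

Let $v\nmid q$, and let $W$ be a function on $\bG(F_v)$ with $W(kgu)=W(g)\psi_v(\ell(u))$ for $k\in\bK_v$ and $u\in\bM(F_v)$. Suppose that $g\in\bC_j(F_v)$, $W(g)\ne0$ and $c_j\neq0$. For $t\in\mo_v$, \eqref{eqn:conj} gives
$$
W(g)=W(\exp(tY_j)g)=\psi_v(t\beta_j-tc_j(g))\,W(g).
$$
Thus $c_j(g)\in\mo_v$, and $\exp(-c_j(g)X_j)g$ lies in $\bK_vg\cap\bC_{j+1}(F_v)$. By induction $W$ is supported on $\bK_v\bM(F_v)$, so that $W=W(e)\tilde\psi_v$.

Apply this to $W(g)=\int_{[\bM]}\varphi'(gg_0u)\overline\psi(\ell(u))\,du$, for any $\varphi'\in V$. It shows that $\varphi'\mapsto W(e)$, which is nonzero on $\varphi$, is an eigenfunctional of the Hecke operators at $v$, with the stated eigenvalues. Subtract from each of these operators its eigenvalue. Their images then span a proper subspace of $V$. This subspace is a Hecke submodule, since operators at different places commute. Hence it is zero.
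\end{proof}

\section{Geometry}
\label{sect:geom}

\subsection{Main invariants}

A weak Malcev basis through $\Lie\bJ$ identifies $U$ with an affine space and gives an algebraic section $\sigma:U\to\bG$. Hence the $D_\alpha$ form a basis of $\Pic(X)$. They also generate the effective cone, since every nonempty complete linear system has a $\bG$-invariant member. The invariant volume form on $U$ has divisor $-\sum\kappa_\alpha D_\alpha$.

We have $\kappa_\alpha\ge1$. Indeed, the top exterior products of the vector fields coming from $\mg$ span a nonzero $\bG$-module of sections of $-K_X$ vanishing on the boundary, and this module contains a nonzero invariant vector.

It suffices to establish \eqref{eqn:width}, for $\delta\le1/2$, when the boundary has strict normal crossings over $\bar F$. To see this, pass to an equivariant (resp. bi-equivariant) resolution with this property. Let $E$ be an exceptional divisor, with discrepancy $a_E\ge1$ and multiplicity $m_\alpha$ in the pullback of $D_\alpha$. A normal crossings pair is log canonical, so $\sum m_\alpha\le a_E+1$. The pullback of $\bs\in\sT_{1/2}$ therefore satisfies
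$$
\Re(z_E)=a_E+\sum_\alpha m_\alpha\Re(z_\alpha)>0,
$$
and the zeta factors of the exceptional divisors can be absorbed in the $\phi_A$. We assume strict normal crossings from now on.

\subsection{Polar parts}

Choose an affine open set $V_\alpha\subset X$ which meets the boundary in a dense open subset $D_\alpha^0$ of $D_\alpha$, and \'etale coordinates on $V_\alpha$, the first of which, $t$, defines $D_\alpha^0$. Let $S$ be a finite set of rational primes outside which all our data have good reduction. We will enlarge it finitely many times. Let $\cO_\alpha$ be the coordinate ring of the model of $D_\alpha^0$ over $\mo_F[1/S]$.

The coordinates identify the completed ring of $V_\alpha$ along $t=0$ with $\cO_\alpha[[t]]$. Thus $\sigma$ defines a point of $\bG(\cO_\alpha((t)))$, which factors as
$$
\sigma=k_\alpha\cdot P_\alpha(1/t),\qquad k_\alpha\in\bG(\cO_\alpha[[t]]),\quad P_\alpha\in\bG(\cO_\alpha[T]),\quad P_\alpha(0)=e .
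$$
This follows by induction along a central series: factor $\sigma$ modulo a central $\ga$, lift the factors, and split the remaining Laurent series into its regular and polar parts.

Let $v$ be a finite place not above $S$. The points $x\in V_\alpha(\mo_v)$ with $0<|t(x)|_v<1$ correspond to the pairs $(y,t)$ with $y\in D_\alpha^0(\mo_v)$ and $0<|t|_v<1$. By specialization,
\begin{equation}
\label{eqn:polar}
\sigma(x)\in\bG(\mo_v)\,P_\alpha(y;1/t).
\end{equation}
For $A\subseteq\cA$, let $\bG_A$ be the smallest $F$-subgroup of $\bG$ which contains $\bJ$ and in which all $P_\alpha$, $\alpha\in A$, take their values.

\begin{lemm}
\label{lemm:generate}
We have $\bG_\emptyset=\bJ$ and $\bG_\cA=\bG$.
\end{lemm}

\begin{proof}
If $\bG_\cA\ne\bG$, it lies in the kernel of a nonzero character $\eta$. This is a nonconstant regular function on $U$. Its expansion along $D_\alpha$ is $\eta(k_\alpha)$, so it has no poles on the projective variety $X$, which is absurd.
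\end{proof}

\begin{lemm}
\label{lemm:taylor}
After shrinking $V_\alpha$ and enlarging $S$, the map $\lambda\mapsto P_\alpha(y;\lambda/p)$ satisfies condition {\rm(a)} of Section~\ref{sect:equi} whenever $p\notin S$, $F_v=\Q_p$ and $y\in D_\alpha^0(\mo_v)$.
\end{lemm}

\begin{proof}
The monomials of degree at most $m_1$ in the coordinates of $\log P_\alpha$ span a subspace of $F(D_\alpha)[T]$ of dimension $r\le m_2$. Choose a basis of monic polynomials $e_1,\dots,e_r$ of distinct degrees $d_1,\dots,d_r$. We may assume that the $e_i$ lie in $\cO_\alpha[T]$, that the monomials are $\cO_\alpha$-combinations of them, and that $p>\max d_i$.

Every polynomial occurring in (a) is then a $\Q_p$-combination of the polynomials $p^{d_i}e_i(y;\lambda/p)\equiv\lambda^{d_i}\pmod p$. Modulo $p$, the matrix of their first $r$ Taylor coefficients at $\lambda_0$ is $\big(\binom{d_i}{j}\lambda_0^{d_i-j}\big)_{i,\,j<r}$. By Vandermonde's formula it is invertible, which gives (a).
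\end{proof}

\begin{lemm}
\label{lemm:units}
Let $\ell$ be a linear form on $\mg$ of size at most $R$, and write $\ell(\log P_\alpha)=\sum_{j\ge1}f_jT^j$. There is a positive integer $q\ll R^C$ with the following property. If $p\notin S$, $p\nmid q$ and $F_v=\Q_p$, then for all $y\in D_\alpha^0(\mo_v)$ outside a set of relative measure $O(1/p)$, every nonzero $f_j$ satisfies $|f_j(y)|_v=1$.
\end{lemm}

\begin{proof}
Regard $D_\alpha^0$ as a geometrically irreducible variety over $F_\alpha$. The $f_j$ lie in a fixed finite-dimensional $F_\alpha$-space of functions on it. A basis of this space remains linearly independent modulo almost all primes. Choose $q$ so that, in addition, the nonzero coordinates of the $f_j$ are units above each $p\nmid q$. Then a nonzero $f_j$ reduces to a nonzero function of bounded degree on each geometric component. The Lang--Weil estimate gives the claim.
\end{proof}

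\section{Height zeta function}
\label{sect:height}

\subsection{Heights}

Let $\mathsf f_\alpha$ be the canonical section of $\cO(D_\alpha)$, and put
$$
H_v(\bs;x):=\prod_\alpha\|\mathsf f_\alpha(x)\|_v^{-s_\alpha},\qquad H:=\prod_vH_v\quad\text{on }U(\A).
$$
We use the following standard properties (see \cite[\S\S2--5]{CLT} and \cite[\S\S7--8]{ST}). They come from the $\bG$-stability of the $D_\alpha$ and the compactness of $X(F_v)$.
\begin{itemize}
\item $H$ is left invariant under a compact open subgroup $\bK=\prod\bK_v$ of $\bG(\A_\fin)$. If $X$ is bi-equivariant, we may assume that it is right invariant too.
\item $|H(\bs;gx)|\asymp|H(\bs;x)|$, for $g\in\bG(\A)$ and $\Re(\bs)$ in compact sets.
\item For $\partial\in\Lie\bG_\infty$ and archimedean $v$, the function $\partial\log\|\mathsf f_\alpha\|_v$ extends smoothly to $X(F_v)$.
\end{itemize}
We enlarge $S$ so that outside $S$ the metrics come from the model and $\bK_v=\bG(\mo_v)$.

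\subsection{Height integrals}

We equip $U(\A)$ with the Tamagawa measure of the invariant volume form. Let $p\notin S$. We partition $U(F\otimes\Q_p)=\prod_{v\mid p}U(F_v)$ into
\begin{itemize}
\item the set of integral points, which has volume $1$ and height $1$;
\item the sets $\Omega_{\alpha,p}$, $\alpha\in\cA$, of points which at one place $v$, with $F_v=\Q_p$, satisfy $x_v\in V_\alpha(\mo_v)$ and $|t(x_v)|_v=1/p$, and which are integral at the other places;
\item the remaining set $\Omega_p'$.
\end{itemize}

\begin{lemm}
\label{lemm:local}
Let $\Re(\bs)$ stay in a compact subset of $\sT_{1/2}$. For each $v$, the integral of $|H_v(\bs;\cdot)|^{-1}$ is bounded. There is $\eps>0$ such that for $p\notin S$
$$
\int_{\Omega_{\alpha,p}}H(\bs;x)^{-1}dx=w_{\alpha,p}\,p^{-z_\alpha},\qquad
\int_{\Omega_p'}|H(\bs;x)|^{-1}dx\ll p^{-1-\eps}.
$$
Here $pw_{\alpha,p}$ equals, up to $O(p^{-1/2})$, the number of primes of $F_\alpha$ of norm $p$.
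\end{lemm}

\begin{proof}
The local integrals converge for $\Re(z_\alpha)>-1$. At a good place, with residue field of order $q_v$, they are given by Denef's formula \cite[\S4.1]{CLT-igusa}. Namely, suppose that the geometric boundary components through a point of the reduction form Frobenius orbits of lengths $f_i$, lying over $\alpha_i\in\cA$. Then its residue disc contributes
$$
q_v^{-\dim X}\prod_i\frac{q_v^{f_i}-1}{q_v^{f_i(1+z_{\alpha_i})}-1}.
$$
On the discs of $D_\alpha^0$ the integrand is $|t|_v^{z_\alpha}dt\,dy$. The part $|t|_v=1/p$ and the Lang--Weil estimate give the first formula.

Suppose that $\Re(z_\alpha)\ge(-1+\eps)/2$ for all $\alpha$, with $\eps$ small. The nonintegral points at $v$ contribute $O(q_v^{-(1+\eps)/2})$. This disposes of the places with $q_v\ge p^2$, and of the points which are nonintegral at two places. Points reducing to two or more geometric components, and points with $|t|_v\le q_v^{-2}$, contribute $O(q_v^{-1-\eps})$. The other points reducing to $D_\alpha\setminus D_\alpha^0$ contribute $O(q_v^{-3/2})$.
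\end{proof}

Comparing Euler factors, we obtain:

\begin{coro}
\label{coro:euler}
Let $A\subseteq\cA$ and let $q$ be a positive integer. Let $E_p$ be holomorphic functions on $\sT_{1/2}$ which satisfy the same bound as the integrals over $\Omega'_p$. Then
$$
\zeta_A(\bs)^{-1}\prod_{p\notin S,\ p\nmid q}\Big(1+\sum_{\alpha\in A}w_{\alpha,p}\,p^{-z_\alpha}+E_p(\bs)\Big)
$$
extends holomorphically to $\sT_{1/2}$. For $\Re(\bs)$ in a compact subset, it is $O_\eps(q^\eps)$ for every $\eps>0$.
\end{coro}

\subsection{An integral formula}

Put $\zZ(\bs;g):=\sum_{x\in U(F)}H(\bs;gx)^{-1}$. For real $\bs$ in a bounded subset of $\sT_0$, the compactness of $[\bG]$ and Lemma~\ref{lemm:local} give
\begin{equation}
\label{eqn:order}
\zZ(\bs)\asymp\int_{[\bG]}\zZ(\bs;g)\,dg=\int_{U(\A)}H(\bs;x)^{-1}dx\asymp\prod_\alpha z_\alpha^{-1}.
\end{equation}
Thus $\zZ(\bs;\cdot)$ is a smooth function on $\bK\backslash[\bG]$ for $\bs\in\sT_0$.

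Let $k$ be the integer with $2k\in\{m+2,m+3\}$. Let $\Theta$ be the function on $\bK\backslash[\bG]$ for which $(1+\Delta)^k\Theta$ is the Dirac mass at the identity. It has integral $1$, and it is of class $C^1$ since $2k>m+1$. Put
$$
h_\bs:=(1+\Delta)^kH(\bs;\cdot)^{-1},\qquad\text{so that}\qquad
|h_\bs|\ll(1+\|\bs\|)^{m+3}|H(\bs;\cdot)|^{-1}.
$$
Unfolding the identity $\zZ(\bs)=\int\Theta\cdot(1+\Delta)^k\zZ(\bs;\cdot)$, we get, for $\bs\in\sT_0$,
\begin{equation}
\label{eqn:unfold}
\zZ(\bs)=\int_{U(\A)}h_\bs(x)\int_{[\bJ]}\Theta(\sigma(x)u)\,du\,dx .
\end{equation}

\section{Analytic properties of the height zeta function}
\label{sect:prop}

In all estimates $\Re(\bs)$ stays in a compact subset of the relevant tube.

\subsection{Bi-equivariant compactifications}

\begin{proof}[Proof of Theorem~\ref{thm:bi}]
Let $T_\bs$ be the operator defined by the finite part of $H(\bs;\cdot)^{-1}$; it is the product of the local Hecke operators. Expand $\Theta$ in orthonormal bases $\mathcal B_V$ of the modules $V$ of Section~\ref{sect:reprs}. Then \eqref{eqn:unfold} becomes
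\begin{equation}
\label{eqn:spectral}
\zZ(\bs)=\sum_V(1+\mu_V)^{-k}\int_{\bG_\infty}h_{\bs,\infty}(g)\sum_{\varphi\in\mathcal B_V}\overline{\varphi(e)}\,(T_\bs\varphi)(g)\,dg,
\end{equation}
where $h_{\bs,\infty}$ is the archimedean factor of $h_\bs$. Absolute convergence is checked below.

Fix $V$ and the data of Proposition~\ref{prop:hecke}. Let $A(V)$ be the set of $\alpha$ for which $P_\alpha$ takes values in $\ker\ell\subseteq\bM$. Multiply $q$ by the primes of $S$, and by the integers which Lemma~\ref{lemm:units} attaches to $\ell$ and to the $c_j$. We still have $q\ll(1+\mu_V)^C$. For $p\nmid q$ we compute the mean of $\prod_{v\mid p}\tilde\psi_v$ over $\Omega_{\alpha,p}$. By \eqref{eqn:polar}, it is the mean of $\tilde\psi_v(P_\alpha(y;\lambda/p))$ over $v$, $y$ and $\lambda\in\Z_p^\times$. There are three cases.

\smallskip
{\em Case 1: $\alpha\in A(V)$.} The mean is $1$.

\smallskip
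{\em Case 2: $P_\alpha$ does not take values in $\bM$.} For some $j$ it takes values in $\bC_j$, and $c_j(P_\alpha)\ne0$. Outside a proportion $O(1/p)$ of the $y$, the leading coefficient of $c_j(P_\alpha(y;T))$ is a unit, so that $c_j(P_\alpha(y;\lambda/p))\notin\mo_v$. But $c_j$ is integral on $\bK_v\bM(F_v)\cap\bC_j(F_v)$. Hence the mean is $O(1/p)$.

\smallskip
{\em Case 3: $P_\alpha$ takes values in $\bM$, and $\ell(P_\alpha)\ne0$.} Outside a proportion $O(1/p)$ of the $y$, the polynomial $f(T)=\ell(P_\alpha(y;T))$ is integral, of degree $1\le d<p$, with a unit leading coefficient. If $d=1$, the mean of $\psi_v(f(\lambda/p))$ over $\lambda$ is $-1/(p-1)$. If $d\ge2$ it is $0$, as one sees by averaging over the cosets of $p^{d-1}\Z_p$. Again the mean is $O(1/p)$.

\smallskip
By Lemma~\ref{lemm:local}, the factor of $T_\bs$ at $p\nmid q$ therefore acts on $V$ by the scalar
$$
1+\sum_{\alpha\in A(V)}w_{\alpha,p}\,p^{-z_\alpha}+O(p^{-1-\eps}),
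$$
on $\sT_{1/2}$ and uniformly in $V$. At $p\mid q$ the factor is holomorphic on $\sT_{1/2}$, of norm at most $1+O(p^{-1/2})$. By Corollary~\ref{coro:euler},
$$
T_\bs|_V=\zeta_{A(V)}(\bs)\,T'_{\bs,V},\qquad \|T'_{\bs,V}\|\ll(1+\mu_V)^{1/2},
$$
with $T'_{\bs,V}$ holomorphic on $\sT_{1/2}$.

Define $\phi_A$ by the sum \eqref{eqn:spectral}, restricted to $A(V)=A$ and with $T'_{\bs,V}$ in place of $T_\bs$. Put $k_V(g)=\sum_{\varphi\in\mathcal B_V}|\varphi(g)|^2$. The inner sum is at most $\|T'_{\bs,V}\|\,(k_V(e)+k_V(g))$. Since $2k-1>m$, Sobolev's inequality shows that
$$
\sum_V(1+\mu_V)^{-k+1/2}k_V(g)
$$
is bounded uniformly in $g$. Finally, $\int|h_{\bs,\infty}|\ll(1+\|\bs\|)^{m+3}$. So $\phi_A$ is holomorphic on $\sT_{1/2}$, with the required growth. The optimality of $1/2$ is Proposition~\ref{prop:example}.
\end{proof}

\subsection{Averaging over the primes of contact}

Call a tuple $\bn=(n_\alpha)$, indexed by a subset of $\cA$, {\em admissible} if its entries are squarefree positive integers, pairwise coprime and prime to $S$. All sums over $\bn$ run over admissible tuples. Put
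$$
w(\bn):=\prod_\alpha\prod_{p\mid n_\alpha}w_{\alpha,p}.
$$
Since $w_{\alpha,p}\ll1/p$, the tuples with entries at most $R$ have total weight $O_\eps(R^\eps)$.

If $w(\bn)\ne0$, choose independently, for each $p\mid n_\alpha$, a uniformly distributed point of $\Omega_{\alpha,p}$. It determines a place $v$ and coordinates $(y_p,p/\lambda_p)$, where $\lambda_p$ is uniform in $\Z_p^\times$ and independent of $(v,y_p)$. Let $P_\bn\in\bG(\A_\fin)$ be the random element with components $P_\alpha(y_p;\lambda_p/p)$ at these places, and $e$ elsewhere. For $g\in\bG(\A)$ and $A\subseteq\cA$ put
$$
e_A(g;\bn):=\E\int_{[\bG_A]}\Theta(gP_\bn u)\,du .
$$
These functions are uniformly bounded. By the definition of $\bG_A$,
\begin{equation}
\label{eqn:indep}
e_A(g;\bn)\ \text{does not depend on the entries } n_\alpha \text{ with } \alpha\in A.
\end{equation}

Let $I\subseteq\cA$, let $R_\alpha\ge1$ for $\alpha\in I$, and put $R=\prod_{\alpha\in I}R_\alpha$. Call this family {\em balanced} if $\bG_{I'}=\bG_I$ for every $I'\subseteq I$ with $\prod_{\alpha\in I'}R_\alpha\ge R^{1/2}$. Finally, put $\|g\|:=\prod_v\max(1,|\log g_v|_v)$.

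\begin{prop}
\label{prop:average}
There is $c=c(m)>0$ such that, for every balanced family and all $A$, $g$ and $\eps>0$,
$$
\sum_{\substack{\bn=(n_\alpha)_{\alpha\in I}\\ R_\alpha\le n_\alpha<2R_\alpha}}w(\bn)\,\big|e_A(g;\bn)-e_{A\cup I}(g;\bn)\big|\ll_\eps\|g\|^\eps R^{-c+\eps}.
$$
\end{prop}

\begin{proof}
We may assume that $R$ is large. We regard $F$-groups as $\Q$-groups by restriction of scalars, so that $\bG$ has dimension $m$. Every $\Q$-linear form on $\mg$ is the trace of an $F$-linear form, and similarly for characters. In this proof $O(1)$ depends only on $m$.

Write $g=k_0x\gamma$, with $k_0\in\bK$, $x$ in a fixed compact subset of $\bG_\infty$, and $\gamma\in\bG(F)$. Then $\log\gamma$ has size $O(\|g\|^C)$. With $\varphi(y):=\Theta(xy)$ we have
$$
\Theta(gP_\bn u)=\varphi(\gamma P_\bn\gamma^{-1}\cdot\gamma u\gamma^{-1}).
$$
Put $Q=R^c$. The group $\bG$ is $Q$-bounded, and a fixed multiple of $\varphi$ is a $Q$-test function. Apply Lemma~\ref{lemm:hull} to $\gamma\bG_{A\cup I}\gamma^{-1}$, with an exponent that is large in terms of $m$. We obtain $Q\le Q'\le Q^{O(1)}$ and a $Q'$-bounded subgroup $\bM\supseteq\gamma\bG_{A\cup I}\gamma^{-1}$ such that
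\begin{itemize}
\item our multiple of $\varphi$ restricts to a $Q'$-test function on $[\bM]$;
\item no nonzero character of $\bM$ of size at most $Q'^{C_0}$ is trivial on $\gamma\bG_{A\cup I}\gamma^{-1}$;
\item $e_{A\cup I}(g;\bn)-\int_{[\bM]}\varphi\ll1/Q$.
\end{itemize}

\smallskip
{\em Step 1: exceptional parameters.} Put $\vartheta=1/(100m)$. Let $\ell$ be an $F$-linear form on $\mg$ of size at most $R^{\vartheta/(8m)}$. Call $p\mid n_\alpha$ {\em bad for} $\ell$ if some nonzero coefficient of $\ell(\Ad(\gamma)\log P_\alpha)$ is not a unit at $y_p$. Let $b_\ell$ be the product of the bad primes.

By Lemma~\ref{lemm:units}, there is $q\ll(R\|g\|)^C$ such that each $p\nmid q$ is bad with probability $\ll1/p$. Therefore
$$
\sum_\bn w(\bn)\,\E\, b_\ell^{1/2}\le\prod_{p\le2R}\Big(1+\frac Cp\Big)\prod_{p\mid q}\Big(1+\frac C{\sqrt p}\Big)\ll_\eps(R\|g\|)^\eps .
$$
The number of forms $\ell$ is $\ll R^{\vartheta/4}$. Hence the parameters $(\bn,(v,y_p)_p)$ for which $b_\ell>R^\vartheta$ for some $\ell$ have total weight $\ll(R\|g\|)^\eps R^{-\vartheta/4}$. This is acceptable if $c\le\vartheta/4$.

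\smallskip
{\em Step 2: the other parameters.} Fix one of them. We apply Proposition~\ref{prop:equi}, with $Q'$ in place of $Q$, to $\bM$ and
$$
\bN=\gamma\bG_A\gamma^{-1},\qquad n=\prod_{\alpha\in I}n_\alpha\asymp R,\qquad g_p(\lambda)=\gamma P_\alpha(y_p;\lambda/p)\gamma^{-1}.
$$
For $c$ small in terms of $m$ we have $\log n\le Q'\le n^{1/C_0}$. Moreover, every linear form on $\Lie\bM$ of size at most $Q'^{C_0}$ is then the restriction of the trace of a form from Step 1.

Condition (a) follows from Lemma~\ref{lemm:taylor}. Condition (b) holds because the primes occurring in it are bad.

For (c), let $\eta\ne0$ be a character of $\bM$ of size at most $Q'^{C_0}$, trivial on $\bN$. On $\bG_{A\cup I}$, the character $\eta\circ\Ad(\gamma)$ is the trace of a nonzero $F$-character $\eta_F$. This is trivial on $\bG_A$, hence nontrivial on $\bG_I$. The set $I'=\{\alpha\in I\mid\eta_F(P_\alpha)=0\}$ thus has $\bG_{I'}\ne\bG_I$. Since the family is balanced, $\prod_{\alpha\in I\setminus I'}n_\alpha>R^{1/2}$. At every prime of this product which is not bad we have $\eta\circ g_p\ne0$. As $R^{1/2-\vartheta}\ge n^{1/3}$, condition (c) holds.

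So the mean of $\varphi$ over $\lambda$ and $[\bN]$ differs from $\int_{[\bM]}\varphi$ by $\ll R^{-c}$. Summing over the parameters completes the proof.
\end{proof}

\subsection{Arbitrary compactifications}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For $A\subseteq\cA$ put
$$
f_A(g;\bn):=\sum_{A'\supseteq A}(-1)^{\#(A'\setminus A)}e_{A'}(g;\bn).
$$
Then $e_\emptyset=\sum_Af_A$. By \eqref{eqn:indep}, $f_A$ depends only on $g$ and $\bn'=(n_\alpha)_{\alpha\notin A}$. Put $\delta(m)=\min(2^{-m}c,1/2)$. We claim that for any numbers $R_\alpha\ge1$, $\alpha\notin A$, with product $R_0$,
\begin{equation}
\label{eqn:box}
\sum_{\bn':\ R_\alpha\le n_\alpha<2R_\alpha}w(\bn')\,|f_A(g;\bn')|\ll_\eps\|g\|^\eps R_0^{-\delta(m)+\eps}.
\end{equation}

We may assume that $R_0>1$. Start with $I=\cA\setminus A$. If $(R_\alpha)_{\alpha\in I}$ is not balanced, replace $I$ by a subset $I'$ violating the definition. The dimension of $\bG_I$ drops at each step. So we arrive at a balanced family with
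$$
\prod_{\alpha\in I}R_\alpha\ge R_0^{2^{-m}}>1 .
$$
Since $I$ is nonempty and disjoint from $A$, the alternating sum of the $e_{A'\cup I}$ over $A'\supseteq A$ vanishes. Hence
$$
|f_A|\le\sum_{A'\supseteq A}|e_{A'}-e_{A'\cup I}| .
$$
Fix the entries $\bn''$ of $\bn'$ outside $I$, and the value of $P_{\bn''}$. Apply Proposition~\ref{prop:average} with the base point $gP_{\bn''}$, for which $\|gP_{\bn''}\|\ll(\|g\|R_0)^C$. Averaging over $P_{\bn''}$ and summing over $\bn''$ gives \eqref{eqn:box}.

Now decompose $U(\A)$ according to the partitions of Section~\ref{sect:height}. Put
$$
\cX:=\bigsqcup_r\ U(F\otimes\R)\times\prod_{p\in S}U(F\otimes\Q_p)\times\prod_{p\mid r}\Omega_p',
$$
where $r$ runs over the squarefree integers prime to $S$. For $x\in\cX$ let $r(x)$ be the corresponding integer, and extend $\sigma(x)$ by $e$ to an element of $\bG(\A)$. Write $\bn^{-z}=\prod n_\alpha^{-z_\alpha}$. By \eqref{eqn:polar} and the $\bK$-invariance of $\Theta$, formula \eqref{eqn:unfold} reads
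$$
\zZ(\bs)=\int_\cX h_\bs(x)\sum_{\bn\text{ prime to }r(x)}w(\bn)\,\bn^{-z}\,e_\emptyset(\sigma(x);\bn)\,dx .
$$
Insert $e_\emptyset=\sum_Af_A$, and in the term $A$ carry out the sum over $(n_\alpha)_{\alpha\in A}$. We obtain \eqref{eqn:width} on $\sT_0$, with
$$
\phi_A(\bs)=\int_\cX h_\bs(x)\sum_{\bn'\text{ prime to }r(x)}w(\bn')\,\bn'^{-z}\,f_A(\sigma(x);\bn')\,\mathcal E_{A,q}(\bs)\,dx .
$$
Here $q=r(x)\prod_{\alpha\notin A}n_\alpha$, and $\mathcal E_{A,q}(\bs)\ll q^\eps$ is the function of Corollary~\ref{coro:euler} with all $E_p=0$.

Sum \eqref{eqn:box} over dyadic boxes. It shows that the series over $\bn'$ converges absolutely on $\sT_{\delta(m)}$, where it is $O_\eps((r(x)\|\sigma(x)\|)^\eps)$. The coordinates of $\sigma$ have poles only along the boundary, so $r(x)\|\sigma(x)\|\ll H(\mathbf 1;x)^C$, where $\mathbf 1=(1,\dots,1)$. Therefore
$$
|\phi_A(\bs)|\ll(1+\|\bs\|)^{m+3}\int_\cX|H(\bs-C\eps\mathbf 1;x)|^{-1}dx .
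$$
For small $\eps$ the last integral is bounded, by Lemma~\ref{lemm:local}. So $\phi_A$ is holomorphic on $\sT_{\delta(m)}$, with the required growth.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Corollary~\ref{coro:count}]
Choose the metrics on the $\cO(D_\alpha)$ so that they induce $\cL$. By \eqref{eqn:width}, the function $\zZ(sL)$ is meromorphic for $\Re(s)>a_\delta$, with polynomial growth in vertical strips, and its poles are among the $\kappa_\alpha/l_\alpha$. By \eqref{eqn:order}, the pole at $a$ has order exactly $b$. Mellin inversion gives the statement on weighted counts.

Let $0<\eta<\delta/|L|$ be such that $a-\eta$ is not a pole; note that $a-\eta>0$. For $\Re(s)\ge a-\eta$ and $|\Im(s)|\ge1$, the convexity bound gives $\zeta_A(sL)\ll|s|^{[F:\Q]\delta/2+\eps}$. Hence $\zZ(sL)\ll|s|^{2m+3}$ there.

Bound the characteristic function of $[0,1]$ above and below by smooth functions which differ from it on an interval of length $h$. Their Mellin transforms are $O_j(|s|^{-1}(1+h|s|)^{-j})$ for every $j$. Moving the contour to $\Re(s)=a-\eta$, we find that $N(\cL,B)$ is the sum of the residues of $\zZ(sL)B^s/s$ to the right of this line, up to
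$$
O\big(hB^{a+\eps}+h^{-2m-3}B^{a-\eta}\big).
$$
Take $h=B^{-\eta/(2m+4)}$, with $\eta$ close to $\delta/|L|$.

For $L=-K_X$, only the term $A=\cA$ of \eqref{eqn:width} can have a pole of order $b$. We use the decomposition from the proof of Theorem~\ref{thm:one}. By Lemma~\ref{lemm:generate} we have $f_\cA=\int\Theta=1$, so this term is $\int_{U(\A)}h_\bs=\int_{U(\A)}H(\bs;\cdot)^{-1}$. At $\bs=\kappa$ its local factors are the Tamagawa volumes of the $X(F_v)$, and $\prod\zeta_{F_\alpha}$ is the Artin $L$-function of $\Pic(X_{\bar F})$. By the definition in \cite{peyre},
$$
\lim_{\bs\to\kappa}\ \prod_\alpha z_\alpha\int_{U(\A)}H(\bs;x)^{-1}dx=\tau(-\cK_X).
$$
Putting $z_\alpha=(s-1)\kappa_\alpha$ gives the leading coefficient.
\end{proof}

\section{Appendix: A pole at distance $1/2$}
\label{sect:example}

Let $F=\Q$ and $\bG=\ga^3\subset\P^3$. In the plane at infinity consider the conic $x_1x_2=x_3^2$ and the line $x_3=0$, which meet transversally in two points. Blow up the conic, and then the strict transform of the line. The group acts trivially on both centers, so the result $X$ is a bi-equivariant compactification.

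The boundary consists of the strict transform $D_0$ of the plane and the divisors $D_1$ and $D_2$ over the conic and the line. It has strict normal crossings over $\Z$, and $\kappa=(4,3,3)$. The pole will come from the fact that $D_1\cap D_2$ has two components. We use the metrics of this model at all primes, and any smooth metrics at infinity.

\begin{prop}
\label{prop:example}
Let $L=2D_0+D_1+D_2$. Then $\zZ(sL)$ is meromorphic for $\Re(s)>12/5$ and has a pole at $s=a_{1/2}=5/2$. In particular, $X$ does not admit any width $\delta>1/2$.
\end{prop}

\begin{proof}
By the Poisson formula \cite[\S5]{CLT}, $\zZ(sL)=\sum_{\beta\in\Z^3}\prod_v\hat H_v(s;\beta)$, where $\hat H_v$ is the Fourier transform of $H_v(sL;\cdot)^{-1}$. Write a nonintegral point of $\Q_p^3$ as $u/p^k$, with $u$ primitive. Its orders of contact with $D_1$, $D_2$ and $D_0$ are
$$
i=\min(k,v_p(u_1u_2-u_3^2)),\qquad j=\min(k-i,v_p(u_3)),\qquad k-i-j .
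$$

Let $\Re(s)\ge12/5$ and put $t=p^{2-s}$. The points with given orders of contact $(k_\alpha)$ contribute $O(\prod_\alpha p^{-k_\alpha(1+\Re z_\alpha)})$. Hence those with $k>i+j$ or $k\ge3$ contribute $O(p^{-6/5})$ in total. There remain five sets, with $k=i+j$. Up to factors $1+O(1/p)$, their volumes are:
$$
\begin{array}{c|ccccc}
(i,j)&(1,0)&(0,1)&(2,0)&(1,1)&(0,2)\\ \hline
\text{volume}&p^2&p^2&p^4&2p^4&p^4
\end{array}
$$
The set $(1,1)$ consists of the $u$ with $p\mid u_3$ and $v_p(u_1u_2)=1$. Therefore
$$
\hat H_p(s;0)=1+2t+4t^2+O(p^{-6/5})=\frac{1+O(p^{-6/5})}{(1-t)^2(1-t^2)}.
$$
The term $\beta=0$ is thus $\zeta(s-2)^2\zeta(2s-4)$ times a function which is holomorphic for $\Re(s)>12/5$ and positive for real $s$. Since $\zeta(1/2)\ne0$, it has a pole at $s=5/2$.

Let $\beta\ne0$, and suppose that $p$ divides no nonzero coordinate of $\beta$. The five sets are stable under $\Z_p^\times$. On the orbit of $u/p^k$, the mean of $\psi_p(\beta\cdot x)$ is $O(1/p)$ unless $p^k\mid\beta\cdot u$. This congruence holds on a proportion $O(1/p)$ of each set, with one exception: if $\beta_1=\beta_2=0$, it holds on all of the sets $(0,1)$ and $(0,2)$. So $\hat H_p(s;\beta)$ is $1+O(p^{-6/5})$, multiplied in the exceptional case by $(1-t)^{-1}$.

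The other primes contribute a factor $O_\eps(|\beta|^\eps)$. Integration by parts shows that $\hat H_\infty(s;\beta)$ decreases faster than any power of $|\beta|$. The sum over $\beta\ne0$ is therefore holomorphic for $\Re(s)>12/5$, $s\ne3$, and does not cancel the pole.

If \eqref{eqn:width} held for some $\delta>1/2$, then $\zZ(sL)$ would be holomorphic at $s=5/2$.
\end{proof}

The product of $X$ with a bi-equivariant compactification of any unipotent group $\bG'$ over $\Q$ gives the same conclusion for $\ga^3\times\bG'$, because the height zeta functions multiply.

\end{document}
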